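# Convolutions of Goss and Pellarin $L$-series: closed formulas and algebraic independence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Papanikolas attach to two Drinfeld modules over $\mathbb F_q[\theta]$ with everywhere good reduction a convolution $L$-series, defined for $|z|\le1$. They evaluate it in closed form at $s=0$ under a smallness hypothesis. We allow any finite extension, any reduction and several variables. We prove that the series is entire and give an unconditional closed formula at every integer $s\ge0$. We then prove transcendence and algebraic independence of its values at algebraic $z$. A special case is Ye's conjecture on the transcendence of Artin-twisted $L$-values of Drinfeld modules.

## 1. Introduction

Let $q$ be a power of a prime $p$. Put $K=\mathbb F_q(\theta)$ and $C=\mathbb C_\infty$, with $|\theta|=q$. Let $k$ be the algebraic closure of $K$ in $C$.

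### 1.1. Previous results

Let $\phi,\psi$ be Drinfeld modules over $\mathbb F_q[\theta]$ with everywhere good reduction. Huang and Papanikolas [HP] twist $\phi$ by the rigid analytic trivialization $\Upsilon$ of $\psi$ to obtain a $t$-module $\mathbb E(\phi\times\psi)$. For $s\ge0$ and $|z|\le1$ they express $L(\mathbb E(\phi\times\psi)^\vee,s)$ through a Rankin–Selberg convolution. At $s=0$ they identify it with a regulator times the order of a class module, and with a covolume of Stark units. *If $\|\Upsilon\|$ is less than the radius of convergence of $\operatorname{Log}_\phi$*, they obtain
$$L(\mathbb E(\phi\times\psi)^\vee,0)=\det\bigl(\Upsilon^{-1}\operatorname{Log}_\phi(\Upsilon)\bigr).\tag{1}$$
Otherwise the units are found case by case. They leave open bad reduction, finite extensions, several variables and entireness [HP, §1.4].

The best related results known to me are the following.

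* **Class formulas.** Taelman's formula [Ta] was extended by Demeslay [Dem], by Anglès, Ngo Dac and Tavares Ribeiro [ANT], and to all effective Anderson motives by Caruso, Gazda and Lucas [CGL]. These formulas involve a module of units that remains to be determined.
* **Entireness.** Entireness in $z$ is known when $\psi$ is the Carlitz module [Pe, Go, Gez]. For $L$-series without the variable $z$, see [Bö, CG].
* **Transcendence.** Gezmiş and Namoijam [GN] proved transcendence of special values of Goss $L$-series of Drinfeld modules over $K$. Ye [Ye, Theorem 1.1] extended this to Artin twists over $K$, and conjectured it over every finite extension [Ye, Conjecture 1.3]. Artin twists correspond to $z\in\overline{\mathbb F}_q$.

### 1.2. The $L$-series

Let $F$ be any finite extension of $K$. To distinguish the base field from the field of values, we write $x$ for $\theta\in F$. Let $O$ be the integral closure of $\mathbb F_q[x]$ in $F$. Extend the $q$-th power map $\tau$ of $O$ linearly over $C$ and over the variables $t,z$. Thus $\tau f(x)=f(x^q)$ for $f\in C(x)$. For a square matrix $\Phi$ put
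$$\Phi_{[j]}=\Phi\cdot\tau(\Phi)\cdots\tau^{j-1}(\Phi).$$

Up to isomorphism, a Drinfeld module of rank $r$ over $F$ is given by $\phi_t=x+\kappa_1\tau+\dots+\kappa_r\tau^r$ with $\kappa_i\in O$ and $\kappa_r\ne0$. Let $\Delta_\phi(t)$ be the $r\times r$ matrix with first row $(\kappa_1,\dots,\kappa_r)/(t-x)$, ones on the subdiagonal, and zeros elsewhere. Its inverse $\Gamma_\phi(t)$ is the usual matrix of $\tau$ on the $t$-motive of $\phi$. If $\psi$ has rank $\ell$ and leading coefficient $\eta$, put
$$\Theta_\psi(z)=\eta^{q-1}\Gamma_\psi(z)^{\mathsf T}\in\operatorname{Mat}_\ell(O[z]).$$

For any $\Theta\in\operatorname{Mat}_\ell(C\otimes_{\mathbb F_q}O)$ and $s\in\mathbb Z$, define
$$\Phi=(\theta-x)^{-s}\Delta_\phi(\theta)\otimes\Theta,\qquad
L(\phi,\Theta,s;T)=\prod_{\mathfrak p}\det\bigl(1-T^{d}\,\Phi_{[d]}(\mathfrak p)\bigr)^{-1}.\tag{2}$$
Here $\mathfrak p$ runs over the maximal ideals of $O$, $d=[O/\mathfrak p:\mathbb F_q]$, and we evaluate through any $\mathbb F_q$-embedding $O/\mathfrak p\to C$. This series is entire in $T$ (§2). We write $L(\phi,\Theta,s)$ for its value at $T=1$.

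At good primes, $\Delta_{\phi,[d]}(\mathfrak p)$ has the characteristic polynomial of Frobenius on the dual Tate module of $\phi$, and $\Theta_{\psi,[d]}(\mathfrak p)$ has that of Frobenius on the Tate module of $\psi$ (see [HP, §5.1]). So in the setting of [HP],
$$L(\phi,\Theta_\psi(z),s)=L(\mathbb E(\phi\times\psi)^\vee,s).$$
Taking $\Theta=\Theta_{\psi_1}(z_1)\otimes\Theta_{\psi_2}(z_2)\otimes\cdots$ gives convolutions in several variables. At bad primes, (2) uses the Euler factors of the chosen integral models. The theorems hold for every such choice.

### 1.3. New results

Let $z$ be a finite tuple of variables, and let $\Theta(z)\in\operatorname{Mat}_\ell(O[z])$.

**Theorem A.** *For every $s\in\mathbb Z$, the series $L(\phi,\Theta(z),s;T)$ is entire in $(z,T)$. The same holds, continuously in $y\in\mathbb Z_p$, when $(\theta-x)^{-s}$ is replaced by $(1-x/\theta)^{-y}$. Thus the $L$-function is entire jointly in $z$ and on Goss's plane $C^\times\times\mathbb Z_p$.*

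Choose an $\mathbb F_q[x]$-basis of $O$. The twisted $t$-module then takes the form
$$E_t=x+\sum_i\kappa_i(\Theta\tau)^i=x+\sum_{i=1}^rE_i\tau^i,\qquad E_i\in\operatorname{Mat}_{\ell[F:K]}(\mathbb F_q[z,x]).$$
Let $\operatorname{Log}_E=\sum_jC_j(x)\tau^j$ be its logarithm series. Choose $M\ge1$ with $\deg_xE_i<q^i(M+1)-M$ for all $i$. Every large $M$ qualifies.

Let $h$ be a matrix over $\mathbb F_q[z][x^{\pm1}]$, and let $h^-$ be its part of degree $\le-M$ in $x$. For $1\le i<M$, let $\lambda_i(h)$ be the coefficient of $x^{-i}$ in $h$. Put
$$\lambda_M(h)=\operatorname{Log}_E(h^-)\big|_{x=\theta}=\sum_jC_j(\theta)\,h^-(\theta^{q^j}).$$

**Theorem B.** *These logarithms converge for all values of $z$ in $C$, and*
$$L(\phi,\Theta(z),0)=\det\Bigl(\theta\,\lambda_i(x^{-j}I)-\lambda_i\bigl(E_t(x^{-j}I)\bigr)\Bigr)_{1\le i,j\le M}.\tag{3}$$
*For every $s\ge0$, the value $L(\phi,\Theta(z),s)$ is the finite determinant (6) below, with $D=(\theta-x)^{s+1}$ and $\mathcal N=D\Phi\tau$ written in the chosen basis of $O$.*

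In the setting of [HP] we have $\operatorname{Log}_E=\Upsilon^{-1}\operatorname{Log}_\phi\Upsilon$. So (3) replaces (1), with no smallness hypothesis and with no units or class module to compute.

The main result is the following. For $\beta\in k$ put $o(\beta)=\{\beta^{q^j}:j\in\mathbb Z\}$.

**Theorem C.** *Let $s,s_1,\dots,s_b\ge0$ be integers.*

*(a) Let $\Theta\in\operatorname{Mat}_\ell(k\otimes O)$, and suppose that the norm of $\det\Theta$ to $k[x]$ has no zero in $o(\theta)$. Then $L(\phi,\Theta,s)$ is zero or transcendental over $K$. This applies to $\Theta=\bigotimes_i\Theta_{\psi_i}(\alpha_i)$ whenever all $\alpha_i\in k\setminus o(\theta)$.*

*(b) Let $\alpha_1,\dots,\alpha_b\in k\setminus\overline{\mathbb F}_q$ be such that $o(\theta),o(\alpha_1),\dots,o(\alpha_b)$ are distinct. Let $\phi_i,\psi_i$ be Drinfeld modules over finite extensions $F_i$ of $K$. Then those of the numbers*
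$$L(\phi_i,\Theta_{\psi_i}(\alpha_i),s_i),\qquad 1\le i\le b,$$
*that are nonzero are algebraically independent over $K$.*

*(c) If $|\alpha|<q^{\ell(s+1/r)}$, then $L(\phi,\Theta_\psi(\alpha),s)\neq0$.*

For example, for any $\phi,\psi,s$ as in [HP], the values of $L(\mathbb E(\phi\times\psi)^\vee,s)$ at $z=\theta^{-i}$, for $i\ge1$ prime to $p$, are algebraically independent.

**Corollary D (Ye's conjecture).** *Let $F/K$ be any finite extension, $\phi$ a Drinfeld module over $F$, and $\chi:G_F\to\operatorname{GL}_\ell(\overline{\mathbb F}_q)$ an Artin representation. Then $L(\phi^\vee,\chi,s)$ is transcendental over $K$ for every integer $s\ge0$.*

Some exceptional set is necessary in Theorem C(a). If $\phi=\psi$ is the Carlitz module, $\alpha=\theta^{q^j}$ and $s=q^j-1$, then the value is the Carlitz zeta value $\zeta(0)=1$.

When $r\ne\ell$, the Rankin–Selberg sum of [HP] equals our $L$-series. When $r=\ell$, it is our series divided by a Pellarin series. Theorems A and B then apply to numerator and denominator, but I make no transcendence claim for the quotient.

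**Method.** We reduce a Fredholm determinant to a finite determinant by a finite-rank perturbation. This is the Weinstein–Aronszajn device; compare [LSY] for Ruelle operators, and Taelman's proof [Ta]. The entries are values of Mahler functions, whose use in function field arithmetic goes back to Denis [Den]; see also [Est]. We do not determine the algebraic relations among these values. We show only that they define a cone, and that the determinant vanishes at a vertex. The use of weights to force homogeneity is in the spirit of Chang's work on multizeta values [Ch].

## 2. The trace formula and Theorem A

Fix $\rho\in|C^\times|$ with $q^{1/q}<\rho<q$. For an $m\times m$ matrix $\Phi=\sum_{j\ge0}\Phi_jx^j$ over $C$ converging on $|x|\le\rho$, put
$$L(\Phi;T)=\prod_f\det\bigl(1-T\Phi\tau\mid(C[x]/f)^m\bigr)^{-1},$$
where $f$ runs over the monic irreducible elements of $\mathbb F_q[x]$.

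**Restriction of scalars.** Let $\Phi$ be as in (2). In an $\mathbb F_q[x]$-basis of $O$, the operator $\Phi\tau$ becomes $(\operatorname{Res}\Phi)\tau$, where
$$\operatorname{Res}\Phi=\operatorname{reg}(\Phi)\cdot\mathrm{Fr}.$$
Here $\operatorname{reg}$ is the regular representation, and $\mathrm{Fr}$ is the matrix of $\tau$, with entries in $\mathbb F_q[x]$.

The map $\tau$ is nilpotent on the nilradical of $O/fO$. It also permutes cyclically the factors of $C\otimes O/\mathfrak p\cong C^d$. Hence
$$L(\phi,\Theta,s;T)=L(\operatorname{Res}\Phi;T).$$

**The operator.** For $N\ge0$, let $V_N$ be the Banach space of series $\sum_{j>N}a_jx^{-j}$ with $a_j\in C^m$ and $|a_j|\rho^{-j}\to0$. Put $V=V_0$.

A matrix power series converging on $|x|\le\rho$ acts on $V$: multiply, then discard the nonnegative powers of $x$. This action is multiplicative. Also
$$\|\tau g\|\le\rho^{-(q-1)(N+1)}\|g\|\qquad(g\in V_N),\tag{4}$$
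so $\tau$ is completely continuous.

We use Serre's Fredholm determinants [Se]. They are multiplicative, invariant under conjugation, and given by the usual expansion in principal minors. If an operator is the identity on a closed subspace of finite codimension, its determinant can be computed on the quotient.

Anderson's trace formula states that, for polynomial $\Phi$,
$$L(\Phi;T)=\det(1-T\Phi\tau\mid V)=\det\bigl(1-T(\Phi_{qj-i})_{i,j\ge1}\bigr),\tag{5}$$
where $\Phi_j=0$ for $j<0$. See [An], and [BP, Ch. 8] for general coefficient rings. This dual form is in [Ta, Theorem 3] and [Dem, §3]. Each $T$-coefficient on either side is continuous in $\Phi$. So (5) holds for all $\Phi$ converging on $|x|\le\rho$.

**Proof of Theorem A.** Let $z$ range over a bounded set. The matrices in question, after restriction of scalars, satisfy $|\Phi_j|\le cq^{-j}$. The constant $c$ is independent of $z$ and $y$, because $(1-x/\theta)^{-y}\in\mathbb F_p[[x/\theta]]$.

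Consider a principal minor of size $d$ in (5), with block indices $j_1,\dots,j_d$. Its absolute value is at most $c^dq^{-(q-1)\sum j_\nu}$. Each index occurs at most $m$ times, so $\sum j_\nu\ge d^2/(2m)$. The coefficient of $T^d$ is therefore bounded by
$$c^d\,q^{-(q-1)d^2/(2m)}.$$
By the Euler product, this coefficient is polynomial in $z$ and continuous in $y$. The theorem follows. The same bound gives entireness in $T$ for any $\Theta$ over $C\otimes O$. ∎

## 3. A finite determinant and Theorem B

Let $D=(\theta-x)^n$ with $n\ge1$, and let $\mathcal N=\sum_{i=1}^r\Psi_i\tau^i$ with $\Psi_i\in\operatorname{Mat}_m(C[x])$. Choose $N\ge0$ with
$$\deg\Psi_i<q^i(N+n+1)-(N+1)\quad\text{for all }i.$$
For $g\in V_N$ put
$$\nu_i(g)=\Psi_i(x)\,\frac{g(x^{q^i})}{D(x^{q^i})},\qquad \nu=\sum_i\nu_i.$$
Since $\rho^q>q$, the expansion of $1/D(x^{q^i})$ in $1/x$ converges on $|x|\ge\rho$.

For $j\ge N$, the degree condition and (4) show that $\nu_i$ maps $V_j$ into $V_{j+1}$ with norm at most $c\rho^{-(q-1)(j+1)}$. So any product of $a$ of the operators $\nu_i$ has norm at most $c^a\rho^{-(q-1)a(a+1)/2}$. Thus $\nu$ is completely continuous and strictly triangular, and $(1-\nu)^{-1}=\sum_a\nu^a$ converges. The convergence is uniform when the coefficients of the $\Psi_i$ stay bounded.

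For $h=\sum h_jx^{-j}\in V$, write
$$(1-\nu)^{-1}\Bigl(\sum_{j>N}h_jx^{-j}\Bigr)=\sum_{j\ge0}H_j\,(\theta-x)^j\quad\text{near }x=\theta,$$
and put $\Lambda(h)=(h_1,\dots,h_N,H_0,\dots,H_{n-1})\in C^{(N+n)m}$. We apply $\Lambda$ to matrices column by column.

**Proposition 1.** *We have*
$$\det(1-D^{-1}\mathcal N\mid V)=\det\Bigl(\Lambda\bigl((D-\mathcal N)(x^{-j}I)\bigr)\Bigr)_{1\le j\le N+n}.\tag{6}$$

*Proof.* Let $U$ be the operator on $V$ that is $1-\nu$ on $V_N$ and the identity on $\bigoplus_{j\le N}C^mx^{-j}$. Then $\det U=1$. So the left side of (6) is the determinant of
$$\Omega=U^{-1}(D-\mathcal N)D^{-1}.$$
For $g\in V_{N+n}$ we have $Dg\in V_N$ and $U(Dg)=Dg-\mathcal Ng$. Hence $\Omega$ is the identity on $DV_{N+n}$, and $\det\Omega$ can be computed on $V/DV_{N+n}$. Since $D$ is invertible on $V$, the columns of $Dx^{-j}I$, for $1\le j\le N+n$, form a basis of this quotient.

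Let $\Lambda_0$ be the map $\Lambda$ formed with $\nu=0$. Then $\Lambda=\Lambda_0U^{-1}$. An element of $V_N$ vanishes to order $n$ at $\theta$ exactly when it lies in $DV_{N+n}$. So $\Lambda_0$ identifies $V/DV_{N+n}$ with $C^{(N+n)m}$. It follows that $\det\Omega$ is the right side of (6) divided by $\det(\Lambda_0(Dx^{-j}I))_j$.

It remains to show that this last determinant is $1$, and we may take $m=1$. On the span of $x^{-1},\dots,x^{-N-n}$, multiplication by $D$ is triangular with determinant $\theta^{n(N+n)}$. On the same span, $\Lambda_0$ is block diagonal. Its first block is the identity. Its second block expresses $x^{-N-n}(x^{n-1},\dots,1)$ in the basis $1,\dots,(\theta-x)^{n-1}$ of $C[x]/D$. Multiplication by $x^{-N-n}$ has determinant $\theta^{-n(N+n)}$ there. The remaining matrix is anti-triangular, with determinant $(-1)^{\binom n2}(-1)^{\binom n2}=1$. ∎

No effectivity is assumed here. By (5), the proposition evaluates $L(\Phi;1)$ for every matrix $\Phi$ over $C[x,1/(\theta-x)]$.

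**Proof of Theorem B.** The assertion for general $s$ follows from (5) and (6).

Let $s=0$. The operator $\Phi\tau$ on $V$ is a block companion matrix, with first row $a_i=(\theta-x)^{-1}\kappa_i\Theta\tau$ and subdiagonal $b=\Theta\tau$. Multiply $1-\Phi\tau$ on the right by the unipotent matrix $(b^{i-j})_{i\ge j}$. The result is block triangular, so
$$L(\phi,\Theta,0)=\det\Bigl(1-\sum_ia_ib^{i-1}\Bigr)=\det\Bigl(1-(\theta-x)^{-1}\sum_iE_i\tau^i\Bigr).$$

Apply Proposition 1 with $n=1$, $\Psi_i=E_i$ and $N=M-1$. The estimate for products of the $\nu_i$ lets us regroup $(1-\nu)^{-1}$ as $\sum_jc_j(x)\tau^j$, with convergence for all $z$. The identity $(1-\nu)^{-1}(1-\nu)=1$ gives $c_0=1$ and
$$(\theta-x^{q^j})\,c_j=\sum_ic_{j-i}\,\tau^{j-i}(E_i)\qquad(j\ge1).$$
The equation $x\operatorname{Log}_E=\operatorname{Log}_EE_t$ gives the same recursion for $C_j$, with $x-x^{q^j}$ on the left. Hence $c_j(\theta)=C_j(\theta)$.

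So $\Lambda$ is the $C$-linear extension of $(\lambda_1,\dots,\lambda_M)$. Since $D-\mathcal N=\theta-E_t$, formula (6) becomes (3). ∎

**Example.** Let $q=3$ and $\phi_t=\psi_t=x+x^3\tau+\tau^2$. This is the last example of [HP, §6.4], where (1) does not apply. We may take $M=2$. With $u=1/\theta$, eliminating the first block row in (3) gives, modulo $u^5$,
$$\det\begin{pmatrix}1&u-zu^2+u^3-zu^4\\-u^2-u^4&1+u+u^3+u^4\end{pmatrix}=1+u-u^3+(1-z)u^4.$$
This agrees with the regulator found there by searching for units.

## 4. Weights and homotheties

Put $\mathcal K=k(x)$. A *module* is a finite-dimensional $\mathcal K$-vector space with a $\tau$-semilinear endomorphism whose image spans. Every module has the form $X(\Phi)=(\mathcal K^m,\Phi\tau)$ with $\Phi\in\operatorname{GL}_m(\mathcal K)$. A change of basis replaces $\Phi$ by $B^{-1}\Phi\,\tau(B)$. Every stable subspace is a submodule.

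Modules form a rigid abelian tensor category with $\operatorname{End}(\mathbf 1)=k$. Forgetting $\tau$ is a fibre functor over $\mathcal K$. We use the following standard facts ([Del, Corollaire 6.20] and [DM, §§2–3]), which apply because $k$ is algebraically closed.

* The Tannakian category $\langle X\rangle$ generated by $X$ is the category of representations of an affine group scheme $\operatorname{Gal}(X)$ of finite type over $k$, acting faithfully on $X$.
* If $X'\in\langle X\rangle$, then $\operatorname{Gal}(X)\to\operatorname{Gal}(X')$ is faithfully flat, hence surjective on $k$-points.
* Any two fibre functors on $\langle X\rangle$ over an algebraically closed field are isomorphic.

Let $\Sigma\subset k$ satisfy $c\in\Sigma\iff c^q\in\Sigma$. Call a module *regular on $\Sigma$* if it has a matrix that is regular and invertible at each point of $\Sigma$. This property passes to sums, duals and tensor products. It also passes to subquotients: the functions regular on $\Sigma$ form a $\tau$-stable principal ideal domain, over which we can choose a basis adapted to a given subspace.

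Fix $\beta\in k\setminus\overline{\mathbb F}_q$. Each absolute value $v$ of $k$ gives a Gauss norm $\|\cdot\|_v$ on $\mathcal K$, which is invariant under $\tau$. Call $X(\Phi)$ *$\beta$-pure of weight $w$* if, for every $v$ and both signs,
$$\|(\Phi_{[j]})^{\pm1}\|_v=O\bigl(\max(1,|\beta|_v)^{\pm wj}\bigr)\qquad(j\to\infty).$$
This condition is independent of the basis. It passes to subquotients, by block triangular form. Weights add in tensor products and change sign under duality. A nonzero module has at most one weight, since $|\beta|_v>1$ for some $v$.

**Lemma 2.** *Let $X_1$ be $\beta$-pure of weight $w\ne0$ and regular outside $o(\beta)\cup\overline{\mathbb F}_q$. Let $X_2$ be regular on $o(\beta)$. For every $\lambda\in k^\times$, some element of $\operatorname{Gal}(X_1\oplus X_2)(k)$ acts as $\lambda$ on $X_1$ and trivially on $X_2$.*

*Proof.* For $u\in\mathcal K^\times$ put
$$\delta(u)=\sum_{j\in\mathbb Z}q^j\operatorname{ord}_{\beta^{q^j}}(u).$$
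Since $\operatorname{ord}_c(\tau u)=q\operatorname{ord}_{c^q}(u)$, we have $\delta(\tau u)=\delta(u)$. So $\delta(X(\Phi)):=\delta(\det\Phi)$ is independent of the basis. It vanishes on $\langle X_2\rangle$.

Let $Z\in\langle X_1\rangle$ be pure of weight $w'$. We claim that
$$\delta(Z)=w'\dim Z.\tag{7}$$
In a suitable basis, the determinant of the matrix of $Z$ is
$$u=c\,f(x)\prod_j(x-\beta^{q^j})^{n_j},\qquad c\in k^\times,\quad f\in\overline{\mathbb F}_q(x)^\times.$$
Thus $\|u\|_v=|c|_v\max(1,|\beta|_v)^{\delta(Z)}$. Purity gives $\|u\|_v=\max(1,|\beta|_v)^{w'\dim Z}$. The product formula for $c$ now gives (7).

Every object of $\langle X_1\rangle$ is a subquotient of a direct sum of pure modules with weights in $w\mathbb Z$. Modules of different weights have no common simple subquotient. So every object is canonically a direct sum of pure modules, compatibly with morphisms and tensor products. Letting $\lambda$ act as $\lambda^a$ in weight $aw$ therefore defines an element $\gamma_\lambda\in\operatorname{Gal}(X_1)(k)$.

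Let $H$ be the kernel of $\operatorname{Gal}(X_1\oplus X_2)\to\operatorname{Gal}(X_2)$. It embeds as a normal subgroup scheme of $\operatorname{Gal}(X_1)$. A faithful representation of $\operatorname{Gal}(X_1)/H$ corresponds to an object lying in both $\langle X_1\rangle$ and $\langle X_2\rangle$. Its pure summands have $\delta=0$, hence weight $0$ by (7). So $\gamma_\lambda$ acts trivially on it, and $\gamma_\lambda\in H(k)$. ∎

## 5. A criterion for algebraic independence

We use Fernandes's analogue of Nishioka's theorem ([Fer]; it is restated in [Est, Theorem 1.2]).

**Theorem (Fernandes).** *Let $K'/K$ be finite. Let $f(u)$ be a vector of power series over $K'$, convergent near $0$, with $f(u^q)=B(u)f(u)$ for an invertible matrix $B$ over $K'(u)$. Let $a\in k$, with $0<|a|<1$, lie in the disc of convergence. Suppose that $B$ is defined and invertible at $a^{q^j}$ for all $j\ge0$. Then*
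$$\operatorname{trdeg}_kk(f(a))=\operatorname{trdeg}_{k(u)}k(u)(f(u)).$$

**Proposition 3.** *Let $\Phi_1,\dots,\Phi_b$ be square matrices over $k[x,1/(\theta-x)]$ such that:*

1. *each $\Phi_i$ is invertible at $\theta^{q^j}$ for every integer $j\ne0$;*
2. *each $\Phi_i$ has a pole at $\theta$, and each $\Phi_i^{-1}$ is regular there;*
3. *$\operatorname{Gal}(\bigoplus_i X(\Phi_i))$ contains every tuple of scalars $(\lambda_1,\dots,\lambda_b)\in(k^\times)^b$.*

*Then those of the numbers $L_i=L(\Phi_i;1)$ that are nonzero are algebraically independent over $k$.*

*Proof.* After discarding some indices, we may assume that all $L_i\ne0$. Choose $n\ge1$ such that every $D\Phi_i$ is polynomial, where $D=(\theta-x)^n$. Choose $e\ge1$ with $q^e\ge n$. Put $\xi=\theta^{q^e}$ and $\mathcal O=k[[x-\theta]]$. We write $\operatorname{pp}$ for the polar part at $\theta$.

**Step 1: each $L_i$ is a polynomial in values of Mahler functions.** Fix $i$ and write $\Phi=\Phi_i$, of size $m$. Apply §3 with $\mathcal N=D\Phi\tau$. Let $\mathcal E=\bigoplus_{j=1}^{N+n}k^mx^{-j}$.

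For $a\in\mathcal E$, let $h_a$ be the part of $(D-\mathcal N)a$ of degree $<-N$. Put
$$g_a=h_a/D,\qquad G_a=\bigl((1-\nu)^{-1}h_a\bigr)/D.$$
The vector $g_a$ is rational, with finite poles only at $0$ and $\theta$. The vector $G_a$ is meromorphic on $|x|\ge\rho$, with no pole other than $\theta$. Its expansion in $1/x$ has coefficients in a finite extension of $K$, since $\nu$ is strictly triangular. It satisfies
$$G_a=g_a+\Phi\,\tau G_a.$$

By Proposition 1, $L_i$ is the determinant, in bases defined over $k$, of a map
$$\mathcal E\otimes C\longrightarrow\bigl(k^{Nm}\oplus D^{-1}\mathcal O^m/\mathcal O^m\bigr)\otimes C.$$
The first component is defined over $k$. The second is $a\mapsto\operatorname{pp}G_a$.

Let $W=\Phi\mathcal O^m/\mathcal O^m$. By hypothesis 2, it is a nonzero subspace of $D^{-1}\mathcal O^m/\mathcal O^m$. Since $\tau G_a$ is holomorphic at $\theta$, we have $\operatorname{pp}G_a\equiv\operatorname{pp}g_a$ modulo $W\otimes C$. So the map, taken modulo $W$, is defined over $k$. It is surjective because $L_i\ne0$.

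Choose a $k$-basis $a_1,\dots,a_w$ of its kernel, where $w=\dim W$. Write $g_j,G_j$ for the corresponding vectors. Then
$$g_j\in\Phi\mathcal O^m,\qquad L_i=c\,\det\nolimits_W(\operatorname{pp}G_1,\dots,\operatorname{pp}G_w),\quad c\in k^\times.\tag{8}$$

Put $S_j(f)=g_j+\Phi\,\tau f$. Then $S_j(G_j)=G_j$, and
$$S_j^e(f)-S_j^e(f')=\Phi_{[e]}\,\tau^e(f-f'),\qquad \Phi_{[e]}\in\Phi\cdot\operatorname{GL}_m(\mathcal O).\tag{9}$$
Since $x^{q^e}-\xi=(x-\theta)^{q^e}$, the function $\tau^e(G_j-G_j(\xi))$ vanishes to order at least $n$ at $\theta$. Hence
$$\operatorname{pp}G_j=\operatorname{pp}S_j^e\bigl(G_j(\xi)\bigr),$$
where $G_j(\xi)$ is regarded as a constant vector. On constant vectors, $y\mapsto\operatorname{pp}S_j^e(y)$ is an affine map $k^m\to W$. So
$$P_i(y_1,\dots,y_w)=c\,\det\nolimits_W\bigl(\operatorname{pp}S_j^e(y_j)\bigr)_{j}$$
is a polynomial over $k$, and $L_i=P_i(G_1(\xi),\dots,G_w(\xi))$.

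Now concatenate the vectors $G_j$, over all $j$ and all $i$, into one vector $G$. Do the same with the $g_j$. From now on $\Phi$ denotes the corresponding block diagonal matrix, and $S(f)=g+\Phi\,\tau f$. Thus $S(G)=G$. Let $Y=(Y^{(1)},\dots,Y^{(b)})$ be variables for the coordinates of $G$, grouped according to $i$. Then $P_i\in k[Y^{(i)}]$.

**Step 2: the relations among the functions define a cone.** Let $\mathcal I\subset\mathcal K[Y]$ be the ideal of relations of $G$, and put $\overline{\mathcal I}=\mathcal I\otimes\overline{\mathcal K}$.

A vector $R$ over $\overline{\mathcal K}$ defines a $\mathbb Z^b$-grading of $\overline{\mathcal K}[Y]$ *centred at $R$*: the coordinates of $Y^{(i)}-R^{(i)}$ have degree $\varepsilon_i$, the $i$-th unit vector. Call $R$ a *vertex* if $\overline{\mathcal I}$ is homogeneous for this grading. We show that a vertex exists.

Extend $\tau$ to $\mathcal K[Y]$ by $\tau Y=\Phi^{-1}(Y-g)$. This is compatible with $Y\mapsto G$. So each $\mathcal K[Y]_{\le d}$ is a module, and $\mathcal I_{\le d}$ is a submodule. All these modules lie in $\langle\widetilde X\rangle$, where $\widetilde X=\mathcal K[Y]_{\le1}$. The span of $1$ and $Y^{(i)}$ is a submodule of $\widetilde X$. Its quotient by $\mathcal K\cdot1$ is a nonzero sum of copies of the dual of $X(\Phi_i)$.

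Choose multiplicatively independent $\lambda_1,\dots,\lambda_b\in k^\times$. By hypothesis 3, this tuple lifts to $\operatorname{Gal}(\widetilde X)(k)$. Transport the lift to the forgetful fibre functor over $\overline{\mathcal K}$. Multiplication of polynomials is a morphism of modules, so we obtain a $\overline{\mathcal K}$-algebra automorphism $\gamma$ of $\overline{\mathcal K}[Y]$. It preserves $\overline{\mathcal I}$, and $\gamma(Y^{(i)})-\lambda_i^{-1}Y^{(i)}$ is a vector over $\overline{\mathcal K}$.

Since $\lambda_i\ne1$, there is an $R$ with $\gamma(Y^{(i)}-R^{(i)})=\lambda_i^{-1}(Y^{(i)}-R^{(i)})$ for all $i$. The eigenspaces of $\gamma$ are exactly the graded pieces centred at $R$. So $R$ is a vertex.

**Step 3: an integral vertex.** Extend $\tau$ to an automorphism of $\overline{\mathcal K}$. Then $S$ is a bijection on vectors over $\overline{\mathcal K}$, and $\tau$ is an automorphism of $\overline{\mathcal K}[Y]$. Comparing dimensions in each degree gives $\tau\overline{\mathcal I}=\overline{\mathcal I}$. Moreover
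$$\tau(Y-R)=\Phi^{-1}\bigl(Y-S(R)\bigr).$$
Hence $R$ is a vertex if and only if $S(R)$ is.

Choose a valuation ring $\mathcal V_0$ of $\overline{\mathcal K}$ above $x=\theta$, and put $\mathcal V_j=\tau^{-j}\mathcal V_0$ for $j\in\mathbb Z$. Then $\mathcal V_j$ lies above $x=\theta^{q^j}$ and has residue field $k$.

By hypotheses 1 and 2 and by (8), both $\Phi^{-1}$ and $\Phi^{-1}g$ are regular on all of $o(\theta)$. So the map
$$S^{-1}(f)=\tau^{-1}(\Phi^{-1}f-\Phi^{-1}g)$$
sends vectors over $\mathcal V_j$ to vectors over $\mathcal V_{j+1}$.

An algebraic function has only finitely many poles, so any vertex is integral over $\mathcal V_{-j}$ for large $j$. Applying $S^{-j}$ gives a vertex $R$ with coordinates in $\mathcal V_0$. Then $R'=S^{-e}(R)$ is a vertex with coordinates in $\mathcal V_e$. Let $\bar R$ and $y$ be the residues of $R$ and $R'$, respectively. Both are vectors over $k$.

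**Step 4: $P_i(y)=0$ for every $i$.** By (9),
$$\Phi_{[e]}^{-1}\bigl(S^e(y)-\bar R\bigr)=\Phi_{[e]}^{-1}(R-\bar R)+\tau^e(y-R').$$
The right side has coordinates in the maximal ideal of $\mathcal V_0$, because $\Phi_{[e]}^{-1}$ is regular at $\theta$. The left side is rational, so it vanishes at $\theta$.

In the notation of Step 1, each $S_j^e(y_j)$ therefore lies in $k^m+(x-\theta)\Phi_i\mathcal O^m$. So every column of the determinant $P_i(y)$ lies in $(x-\theta)W$. This is a proper subspace of $W$, since $x-\theta$ is nilpotent on $W\ne0$. Hence $P_i(y)=0$.

**Step 5: the relations among the values define a cone.** Let $\mathcal O_\xi\subset\mathcal K$ be the local ring at $\xi$. Let $J\subset k[Y]$ be the reduction of $\mathcal I\cap\mathcal O_\xi[Y]$ at $x=\xi$.

For each $d$, the submodule $\mathcal I\cap\mathcal O_\xi[Y]_{\le d}$ is saturated, hence a direct summand of $\mathcal O_\xi[Y]_{\le d}$. This has two consequences.

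First, the affine Hilbert function of $k[Y]/J$ is at most that of $\mathcal K[Y]/\mathcal I$. So
$$\dim k[Y]/J\le\operatorname{trdeg}_{\mathcal K}\mathcal K(G).$$

Second, $\overline{\mathcal I}\cap\mathcal V_e[Y]=(\mathcal I\cap\mathcal O_\xi[Y])\otimes\mathcal V_e$. This ideal is homogeneous for the grading centred at the integral vector $R'$. Its reduction $J$ is therefore homogeneous for the grading centred at $y$.

Let $\mathfrak q\subset k[Y]$ be the prime ideal of relations of $G(\xi)$. Evaluating relations at $\xi$ shows that $J\subset\mathfrak q$. Apply Fernandes's theorem with $u=1/x$ and $a=1/\xi$ to the system
$$\tau\begin{pmatrix}G\\1\end{pmatrix}=\begin{pmatrix}\Phi&g\\0&1\end{pmatrix}^{-1}\begin{pmatrix}G\\1\end{pmatrix}.$$
The matrix is defined and invertible at every $\xi^{q^j}$ with $j\ge0$, since $e\ge1$. We obtain $\dim k[Y]/\mathfrak q=\operatorname{trdeg}_{\mathcal K}\mathcal K(G)$.

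Thus $\mathfrak q$ is a minimal prime over $J$. Minimal primes of a $\mathbb Z^b$-graded ideal are graded. So $k[G(\xi)]=k[Y]/\mathfrak q$ is a $\mathbb Z^b$-graded domain, for the grading centred at $y$.

**Step 6: conclusion.** By Step 4, the element $L_i=P_i(G(\xi))$ has homogeneous components only in degrees $d\varepsilon_i$ with $d\ge1$. It is nonzero, so it has a top component, of degree $d_i\varepsilon_i$ with $d_i\ge1$.

Since the ring is a domain, $L_1^{n_1}\cdots L_b^{n_b}$ has lexicographic leading degree $(n_1d_1,\dots,n_bd_b)$. Distinct monomials have distinct leading degrees. They are therefore linearly independent over $k$. ∎

## 6. Proofs of Theorem C and Corollary D

**Degree bounds.** The rows of $(\Delta_{\phi,[j]})^{-1}=\tau^{j-1}(\Gamma_\phi)\cdots\Gamma_\phi$ express $\tau^j,\dots,\tau^{j+r-1}$ in the $F[t]$-basis $1,\dots,\tau^{r-1}$ of the $t$-motive. By induction, using $t\cdot\tau^a=\tau^a\phi_t$, the coordinates of $\tau^a$ have $t$-degree at most $a/r$. The determinant of this matrix has $t$-degree exactly $j$. With Cramer's rule we get, entrywise,
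$$\deg_t(\Delta_{\phi,[j]})^{\pm1}\le\mp j/r+r,\qquad \deg_z(\Theta_{\psi,[j]})^{\pm1}\le\pm j/\ell+\ell.\tag{10}$$
The degree of a rational function means the degree of its numerator minus that of its denominator. Over $F$, the only denominators in (10) are products of factors $t-x^{q^i}$, respectively $z-x^{q^i}$.

**Proof of (c).** For $\mathfrak p$ of degree $d$ we have $\Phi_{[d]}(\mathfrak p)^j=\Phi_{[dj]}(\mathfrak p)$. By (10), every eigenvalue of $\Phi_{[d]}(\mathfrak p)$ therefore has absolute value at most $\epsilon^d$, where
$$\epsilon=q^{-s-1/r}\max(1,|\alpha|)^{1/\ell}<1.$$
So the Euler product (2) converges on $|T|\le1$ to a function of absolute value $1$. ∎

**Inseparable extensions.** Let $F_0$ be the maximal separable subextension of $F/\mathbb F_q(x)$. Choose a power $Q$ of $q$ with $F^Q\subset F_0$. For a matrix $B$, let $B'$ be obtained by raising every entry to the power $Q$. This operation commutes with products, inverses, Kronecker products and $\tau$.

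The primes of $F$ and $F_0$ correspond bijectively and have the same residue fields. So, with $\Phi$ as in (2),
$$L(\phi,\Theta,s)^Q=L(\operatorname{Res}\Phi';1),\tag{11}$$
where $\operatorname{Res}$ now denotes restriction of scalars from $F_0$.

Since $F_0$ is separable, $\mathrm{Fr}$ is invertible over $\mathbb F_q(x)$. It is thus regular and invertible outside $\overline{\mathbb F}_q$, and every $(\mathrm{Fr}_{[j]})^{\pm1}$ has Gauss norm $1$. Put
$$X_\phi=X\bigl(\operatorname{Res}((\theta-x)^{-s}\Delta_\phi(\theta))'\bigr),\qquad X_\Theta=X(\operatorname{Res}\Theta').$$
Under the hypothesis of (a), these modules have the following properties.

1. *$X(\operatorname{Res}\Phi')$ is a quotient of $X_\phi\otimes X_\Theta$.* The map is the natural surjection from the tensor product over $\mathcal K$ to the tensor product over $\mathcal K\otimes_{\mathbb F_q(x)}F_0$.

2. *$X_\phi$ is regular outside $o(\theta)\cup\overline{\mathbb F}_q$, and $X_\Theta$ is regular on $o(\theta)$.* This follows from $\det\Delta_\phi=\pm\kappa_r/(t-x)$ and the hypothesis on $\det\Theta$.

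3. *$\operatorname{Res}\Phi'$ satisfies hypotheses 1 and 2 of Proposition 3.* The same determinant computation gives invertibility on $o(\theta)\setminus\{\theta\}$ and a pole at $\theta$. The inverse is regular at $\theta$, since $s\ge0$ and $\Gamma_\phi$ has entries in $F[t]$.

4. *$X_\phi$ is $\theta$-pure of weight $-Q(s+1/r)$.* We have $(\operatorname{Res}B)_{[j]}=\operatorname{reg}(B_{[j]})\,\mathrm{Fr}_{[j]}$. Moreover, any $f$ in the ring $\mathbb F_q(x)[t][(t-x^{q^i})^{-1}:i\ge0]$ satisfies
$$\|f|_{t=\beta}\|_v\le\max(1,|\beta|_v)^{\deg_tf}.$$
So the claim follows from (10), with $\beta=\theta$.

5. *If $\Theta=\Theta_\psi(\alpha)$ with $\alpha\notin\overline{\mathbb F}_q$, then $X_\Theta$ is $\alpha$-pure of weight $Q/\ell$ and regular outside $o(\alpha)\cup\overline{\mathbb F}_q$.* Purity is proved as in property 4. Regularity holds because the norm of $\det\Theta_\psi(\alpha)$ is $(\alpha-x)^{[F:K]}$ times a nonzero element of $\mathbb F_q[x]$.

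**Proof of (a).** Apply Lemma 2 with $\beta=\theta$, $X_1=X_\phi$ and $X_2=X_\Theta$. By property 1, the Galois group of $X(\operatorname{Res}\Phi')$ contains all scalars. Proposition 3 with $b=1$, together with (11), gives the result. The last sentence of (a) follows from the norm formula in property 5, which holds for every $\alpha$. ∎

**Proof of (b).** Form the modules $X_{\phi_i}$ and $X_{\Theta_i}$ for each $i$, with $\Theta_i=\Theta_{\psi_i}(\alpha_i)$. Fix $i$. Apply Lemma 2 with $\beta=\alpha_i$ and
$$X_1=X_{\Theta_i},\qquad X_2=\bigoplus_jX_{\phi_j}\oplus\bigoplus_{j\ne i}X_{\Theta_j}.$$
The module $X_2$ is regular on $o(\alpha_i)$, because distinct orbits are disjoint.

We obtain an element that acts as any given scalar on $X(\operatorname{Res}\Phi_i')$ and trivially on $X(\operatorname{Res}\Phi_j')$ for $j\ne i$. Taking products over $i$ verifies hypothesis 3 of Proposition 3. By (11), positive powers of the nonzero $L$-values are algebraically independent. Hence so are the values themselves. ∎

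**Proof of Corollary D.** The value $L(\phi^\vee,\chi,s)$ is an Euler product with factors in $k^\times$. At almost every $\mathfrak p$ the factor is
$$\prod_{a,c}\bigl(1-ac\,(\mathrm N\mathfrak p)^{-s}\bigr)^{-1}.$$
Here $a$ and $c$ run over the Frobenius eigenvalues on the dual Tate module of $\phi$ and on $\chi$, and $\mathrm N\mathfrak p=(\theta-x)_{[d]}(\mathfrak p)$.

The representation $\chi$ is defined over a finite field $\mathbb F'$. Katz's equivalence between Galois representations and étale $\tau$-modules [Ka, Proposition 4.1.1], applied to $\chi^\vee$, gives $\Theta\in\operatorname{GL}_\ell(\mathbb F'\otimes F)$ such that $\Theta_{[d]}(\mathfrak p)$ has the same characteristic polynomial as $\chi(\mathrm{Frob}_{\mathfrak p})$ for almost all $\mathfrak p$. Multiplying $\Theta$ by $f^{q-1}$, for a suitable nonzero $f\in O$, makes it integral and changes only finitely many Euler factors.

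The eigenvalues of every $\Theta_{[d]}(\mathfrak p)$ lie in $\overline{\mathbb F}_q$. As in the proof of (c), the Euler product for $L(\phi,\Theta,s)$ converges and is nonzero. It differs from $L(\phi^\vee,\chi,s)$ by a factor in $k^\times$.

Finally, the norm of $\det\Theta$ is a nonzero element of $\overline{\mathbb F}_q[x]$, so it has no zero in $o(\theta)$. Theorem C(a) applies. ∎
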